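\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Orbit spaces by the fewest inequalities]{Explicitly describing orbit spaces of all finite groups by the fewest inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finite group $G$ of linear transformations of $\R^n$. Br\"ocker showed that, up to a set of lower dimension, the real orbit space can be described by $k$ inequalities, where $k$ is the $2$-rank of $G$. Moustrou, Riener and Schabert constructed such inequalities when $G$ is abelian or $k=1$. We construct them for every finite group, with degrees polynomial in $|G|$, and polynomial in $n$ for permutation groups. Furthermore, we determine the least number of inequalities that describe the orbit space exactly: it is the maximal length of a chain of fixed spaces of $2$-subgroups. These inequalities are explicit as well.
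\end{abstract}

\maketitle

\section{Introduction}

A subset of a real algebraic variety is \emph{basic closed} if it is the solution set of finitely many non-strict polynomial inequalities, and \emph{basic open} if the same holds with strict ones. By the theorem of Br\"ocker and Scheiderer \cite{Br91,Sch}, in dimension $n$ one needs at most $n(n+1)/2$ and $n$ inequalities, respectively. For a given set it is usually hard to find the least possible number, and harder still to write down a description that attains it.

In this article we solve both problems for orbit spaces of finite groups. Let $G\subseteq \mathrm{GL}_n(\R)$ be finite, and let $\pi_1,\dots,\pi_m$ generate the invariant ring $\R[X]^G$, where $X=(X_1,\dots,X_n)$. The \emph{Hilbert map} $\Pi=(\pi_1,\dots,\pi_m)$ sends $\R^n$ into the real variety $V_\R(I_\Pi)\subseteq\R^m$ given by the relations among the $\pi_i$. Its image is the \emph{orbit space}. Procesi and Schwarz \cite{PS} proved that this image is basic closed: it is the set where the Gram matrix of the gradients of the $\pi_i$ is positive semi-definite.

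Far fewer inequalities may suffice for a \emph{generic} description, which uses strict inequalities and may miss a part of the orbit space of dimension less than $n$. Recall that the \emph{$2$-rank} of $G$ is the largest $k$ such that $(\mathbb Z/2)^k$ embeds in $G$.

\begin{theorem}[{Br\"ocker \cite[Proposition 5.6]{Br98}}]\label{thm:broecker}
If $G$ has $2$-rank $k$, then $\Pi(\R^n)$ has a generic description by $k$ inequalities.
\end{theorem}

The proof of this theorem does not produce the inequalities. Moustrou, Riener and Schabert \cite{MRS} found them for $k=1$ and for abelian groups. They left the other groups open and singled out the symmetric group $S_n$, where $k=\lfloor n/2\rfloor$, while a construction they credit to Scheiderer leads to $n-2$ inequalities. They also showed that an exact description can require more than $k$ inequalities, and they gave exact descriptions for cyclic groups.

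We have two goals. The first is a constructive version of Theorem~\ref{thm:broecker} without any hypothesis on the group. Starting from any $n$ algebraically independent invariants of degree at most $d$, Theorem~\ref{thm:generic} gives $k$ inequalities of degree $(nd)^{O(1)}$ by closed formulas. The degree can also be made $|G|^{O(1)}$, independently of $n$. The second goal is to remove the exceptional set. Theorem~\ref{thm:exact} shows that the least number of non-strict inequalities describing $\Pi(\R^n)$ is the maximal length of a chain of fixed spaces of $2$-subgroups of $G$, and it gives formulas attaining this number.

For $S_n$ these are statements about real monic polynomials of degree $n$. Having $n$ distinct real roots is expressed by $\lfloor n/2\rfloor$ explicit strict inequalities of degree $n^{O(1)}$ in the coefficients. Having only real roots is expressed by $n-s_2(n)$ non-strict inequalities and by no fewer, where $s_2(n)$ is the sum of the binary digits of $n$.

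Section~\ref{sec:lower} fixes the notation and contains the lower bounds. Sections~\ref{sec:generic} and~\ref{sec:exact}, which are independent of each other, treat generic and exact descriptions. We close with some open questions.

\section{Real orbit spaces and lower bounds}\label{sec:lower}

\subsection{Notations}
After a change of coordinates, $G\subseteq \mathrm O(n)$. On the complexification of a Euclidean space, $\langle\cdot,\cdot\rangle$ is the \emph{bilinear} extension of the inner product and $\|\cdot\|$ is the \emph{Hermitian} norm. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. We write $e_j$ for the elementary symmetric polynomials.

The map $\Pi:\C^n\to V_\C(I_\Pi)$ is surjective, and its fibres are the orbits. Hence the preimage of $V_\R(I_\Pi)$ is
\[ Z:=\{x\in\C^n \mid \bar x=\sigma x \text{ for some }\sigma\in G\}, \]
and the preimage of the orbit space is $\R^n$. Real invariants take real values on $Z$. The two notions of description used in \cite{MRS} therefore take the following form.

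\begin{definition}
Let $f_1,\dots,f_t\in\R[X]^G$. They \emph{describe} the orbit space if
\[\{x\in Z\mid f_1(x)\ge0,\dots,f_t(x)\ge0\}=\R^n.\]
They \emph{generically describe} it if $\{x\in Z\mid f_1(x)>0,\dots,f_t(x)>0\}$ is a dense subset of $\R^n$.
\end{definition}

Throughout, $k$ is the $2$-rank of $G$. For a subgroup $P$ we denote its fixed space in $\R^n$ by $\Fix(P)$. For a subspace $L$ we denote its pointwise stabilizer by $G_L$.

\begin{definition}
Let $\cL$ be the set of fixed spaces of $2$-subgroups of $G$. We write $\ell$ for the largest length of a chain $\R^n=L_0\supsetneq L_1\supsetneq\dots\supsetneq L_\ell$ in $\cL$.
\end{definition}

If $|G|$ is odd, then $Z=\R^n$ and $k=\ell=0$, so there is nothing to do. \emph{From now on $|G|$ is even.}

\subsection{How many inequalities are necessary}
Part (a) below is known \cite{Br98}, and we prove it for completeness. Part (b) extends the example of the cyclic group of order four in \cite{MRS}. It counts along a flag, as Gr\"otschel and Henk \cite{GH} do for polytopes.

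\begin{proposition}\label{prop:lower}
(a) A generic description has at least $k$ members. (b) A description has at least $\ell$ members.
\end{proposition}

\begin{proof}
(a) Choose coordinates in which a subgroup $E\cong(\mathbb Z/2)^k$ is diagonal. Take $t_1\gg\dots\gg t_n\gg1$, so that the lexicographically leading term of each $f_j$ dominates the sum of its other terms whenever $|x_i|=t_i$ for all $i$. Since $f_j\ge0$ on $\R^n$, this term is a positive multiple of a square $X^{2\beta_j}$. For $\sigma=\operatorname{diag}(\sigma_i)\in E$, the point $x=(t_i\sqrt{\sigma_i})_i$ lies in $Z$, and $f_j(x)$ has the sign $\sigma^{\beta_j}$. This point is not real for $\sigma\ne1$. So the characters $\sigma\mapsto\sigma^{\beta_j}$ of $E$ have trivial common kernel, and there are at least $k$ of them.

(b) Let $L\supsetneq L'$ be in $\cL$. It suffices to find an $f_j$ that vanishes identically on $L'$ but not on $L$. Choose Sylow $2$-subgroups $P\subseteq P'$ of $G_L$ and $G_{L'}$. By Sylow's theorem their fixed spaces are $L$ and $L'$, so $P\ne P'$. Hence some $\sigma\in P'\setminus P$ normalizes $P$ and has $\sigma^2\in P$. As $P$ is a Sylow subgroup, $\sigma\notin G_L$. Thus $\sigma$ acts on $L$ with order two, and $\sigma b=-b$ for some nonzero $b\in L$.

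Choose $a\in L'$ at which every $f_j$ with $f_j|_{L'}\neq0$ is positive. For small $t>0$ the point $a+\ii tb$ lies in $Z\setminus\R^n$, so some $f_j$ is negative there. This $f_j$ vanishes on $L'$ and not on $L$.
\end{proof}

\section{Describing orbit spaces generically}\label{sec:generic}

Fix algebraically independent $h_1,\dots,h_n\in\R[X]^G$ of degree at most $d$, where $d\ge2$, and let $J\neq0$ be their Jacobian determinant. Put
\[ N=n+1,\qquad R=10Nd,\qquad D=R^3,\qquad p=R^5,\qquad q=R^{14},\qquad c=4\sqrt N. \]
We will use freely that $R\ge40$, $N\le R/20$ and $c\le\sqrt R$. We regard $G$ as a subgroup of $\mathrm O(N)$ that fixes the last coordinate.

\subsection{Strategy}
The stabilizer in $G$ of a complete real flag is an elementary abelian $2$-group. This is the reason for the use of flag manifolds in Quillen's work \cite{Qu}, and it is how $k$ enters here. We proceed in three steps.
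\begin{enumerate}
\item We attach a flag to a general $x\in Z$ and derive from it numbers $y_1,\dots,y_N$, which are all positive exactly when $x$ is real.
\item If the flag is almost real, at most $k$ of the $y_i$ are small. Then the top $k$ elementary symmetric polynomials detect whether all $y_i$ are positive. This device goes back to Bernig \cite{Be} and to Averkov and Henk \cite{AH}.
\item We exclude all other flags by subtracting a term of high degree from the last inequality.
\end{enumerate}
The shape of the last inequality is taken from Averkov \cite{Av}. His theorem assumes that the maximal number of constraints vanish together at only finitely many points, which we cannot assume. Lemma~\ref{lem:rigid} takes the place of this assumption.

\subsection{A polynomial that detects the group}

\begin{lemma}\label{lem:gap}
We have $|G|\le d^n$, and $\|g-g'\|\ge4/d$ for distinct $g,g'\in G$.
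\end{lemma}

\begin{proof}
If $J(x)\ne0$, the stabilizer of $x$ fixes the basis $\nabla h_1(x),\dots,\nabla h_n(x)$ and is trivial. The orbit of $x$ then gives $|G|$ isolated solutions of the system $h_i=h_i(x)$. B\'ezout's theorem yields the first claim.

Suppose $\|g-I\|<4/d$. Then $g=e^Y$ on $\R^n$, with $Y$ real and skew-symmetric and $\|Y\|<\pi$. From $\|g-I\|=2\sin(\|Y\|/2)\ge2\|Y\|/\pi$ we get $\|Y\|<2\pi/d$. On complex polynomials of degree at most $d$, the derivation $f\mapsto\langle\nabla f,YX\rangle$ is thus diagonalizable with eigenvalues of modulus less than $2\pi$. Its exponential $f\mapsto f\circ g$ fixes each $h_i$, so the derivation annihilates each $h_i$. Hence $Yx=0$ whenever $J(x)\neq0$, and $g=I$.
\end{proof}

For an $N\times N$ matrix $M$ define
\[ \kappa(M)=\frac{N+\Tr M}{2N},\qquad \kappa_0=\sum_{g\in G}\kappa(g)^D,\qquad \Lambda(M)=\frac12+\frac1{2\kappa_0}\sum_{g\in G}\kappa(gM)^D. \]
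Let invertible matrices act on $U=\R\oplus(\R\oplus\R^{N\times N})^{\otimes D}$, trivially on the summands $\R$ and by left multiplication on $\R^{N\times N}$. We extend this action to the complexification. With $\xi=(1/\sqrt2,\,I/\sqrt{2N})$, the vector
\[ \Theta=\Big(\frac1{\sqrt2},\ \frac1{\sqrt{2|G|\kappa_0}}\sum_{g\in G}(g\xi)^{\otimes D}\Big)\in U \]
is a real $G$-invariant unit vector, and $\Lambda(M)=\langle M\Theta,\Theta\rangle$. A complex orthogonal matrix $M$ preserves the bilinear form on $U\otimes\C$ and acts with norm at most $\|M\|^D$.

\begin{lemma}\label{lem:theta}
Let $M$ be a complex orthogonal $N\times N$ matrix.
\begin{itemize}
\item[(a)] $\|M\Theta\|^2\ge\cosh\big(\tfrac2c\log\|M\|\big)$.
\item[(b)] If $\eta:=\|M\Theta-\Theta\|\le1/c$, then $\|M-g\|\le4c\eta$ for some $g\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that every real $K\in\mathrm O(N)$ satisfies
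\begin{equation}\label{eq:real}
\varrho:=\min_{g\in G}\|K-g\|_F\le c\,\|K\Theta-\Theta\|.
\end{equation}
Multiplying $K$ by an element of $G$, we may assume that the minimum is attained at $I$. On $\mathrm O(N)$ we have $\kappa=1-\|\cdot-I\|_F^2/(4N)\in[0,1]$. Let $g\ne I$. By Lemma~\ref{lem:gap}, the three numbers $\kappa(g)$ and $\kappa(gK^{\pm1})$ are at most $\tau=1-1/(Nd^2)$. The two differences $\kappa(gK^{\pm1})-\kappa(g)$ have modulus at most $\varrho/(2\sqrt N)$. Their sum has modulus at most $\varrho^2/(2N)$, because $2I-K-K^{-1}$ is positive semi-definite with trace $\varrho^2$. Taylor's formula for $t^D$ on $[0,\tau]$ gives
\[ \big|2\kappa(g)^D-\kappa(gK)^D-\kappa(gK^{-1})^D\big|\le D(D+1)\tau^{D-2}\frac{\varrho^2}{4N}. \]
For $g=I$ the expression inside the modulus is at least $2\varrho^2/(4N)$. Moreover,
\[|G|D(D+1)\tau^{D-2}\le e^R\cdot2R^6\cdot e^{-100R}\le1,\]
and in particular $\kappa_0\le2$. Summing over $g$, we obtain
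\[ \|K\Theta-\Theta\|^2=2-\Lambda(K)-\Lambda(K^{-1})\ge\frac1{2\kappa_0}\cdot\frac{\varrho^2}{4N}\ge\frac{\varrho^2}{c^2}, \]
which is \eqref{eq:real}.

Now write the polar decomposition as $M=Ke^{\ii Y}$, with $K\in\mathrm O(N)$ and $Y$ real and skew-symmetric. Then $\|M\|=e^{\|Y\|}$. The Lie algebra element $\ii Y$ acts on $U\otimes\C$ by a purely imaginary Hermitian matrix $H$. Applying \eqref{eq:real} to $e^{tY}$ and letting $t\to0$ gives $\|Y\|\le c\|H\Theta\|$. In
\[M\Theta=K\cosh(H)\Theta+K\sinh(H)\Theta\]
the first summand is real and the second is purely imaginary. Therefore
\[ \|M\Theta\|^2=\langle\cosh(2H)\Theta,\Theta\rangle\ge\cosh(2\|H\Theta\|) \]
by the spectral theorem and the convexity of $t\mapsto\cosh(2\sqrt t)$. This proves (a).

In (b), both $\sinh(H)\Theta$ and $K\cosh(H)\Theta-\Theta$ have norm at most $\eta$. Since $|t|$ and $\cosh t-1$ are at most $|\sinh t|$, we get $\|Y\|\le c\eta\le1$ and $\|K\Theta-\Theta\|\le2\eta$. So $\|M-K\|\le e^{c\eta}-1\le2c\eta$, and $K$ is within $2c\eta$ of $G$ by \eqref{eq:real}.
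\end{proof}

\subsection{Constructing the inequalities}
Consider the equivariant polynomial maps
\[ u_1=(X,1),\quad u_2=(\nabla h_1,0),\quad\dots,\quad u_N=(\nabla h_n,0) \]
from $\R^n$ to $\R^N$. Let $\Gamma_i$ be the Gram determinant of $u_1,\dots,u_i$, and let $\Gamma=\Gamma_1\cdots\Gamma_N$. Since $\Gamma_N=J^2$, a real point has $\Gamma(x)\ne0$ if and only if $J(x)\ne0$. Where $\Gamma\ne0$, Gram--Schmidt orthogonalization without normalization turns the $u_i$ into an orthogonal basis $v_1,\dots,v_N$. The $v_i$ are equivariant rational maps.

Identify $S=\{\pm1\}^N$ with a group of diagonal matrices. Its characters are $s\mapsto s^\alpha$ for $\alpha\in\F_2^N$. Let $S_{[i]}$ be the subgroup given by $s_1=\dots=s_{i-1}=1$. For $s\in S$ put
\[ M_s=\sum_{i=1}^N s_i\frac{v_iv_i^T}{\langle v_i,v_i\rangle}. \]
As $\Lambda$ is invariant under conjugation by $G$, the following are invariant rational functions:
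\[ \lambda_s=\Lambda(M_s),\qquad w_\alpha=2^{-N}\sum_{s\in S}s^\alpha\lambda_s,\qquad a_i=\sum_{s\in S_{[i]}}\lambda_s^p,\qquad y_i=\frac1{a_i}\sum_{s\in S_{[i]}}s_i\lambda_s^p. \]
Let $r=N-k+1$, and note that $1\le k\le n$. Put
\[ W=\sum_{\cA}\prod_{\alpha\in\cA}w_\alpha^{2N},\qquad \Psi=2^{-4N^2}\,W\sum_{s\in S}\lambda_s^q, \]
where $\cA$ runs over the linearly independent subsets of $\F_2^N$ with $r$ elements. Finally, with $y=(y_1,\dots,y_N)$, define
\begin{equation}\label{eq:f}
F_j=e_{N+1-j}(y)\ \ (1\le j<k),\qquad F_k=e_r(y)-\Psi,\qquad f_j=\Gamma^{2qD}a_1\cdots a_NF_j.
\end{equation}

For the rest of this subsection we evaluate everything at a point $x\in Z$ with $\Gamma(x)\ne0$ and $\bar x=\sigma x$. The $\lambda_s$ are real, and $\lambda_I=1$. Since $p$ and $q$ are even, $a_i\ge1$, $|y_i|\le1$ and $\Psi\ge0$.

We have $\bar v_i=\sigma v_i$, so $\sigma^2=I$ and the numbers $\langle v_i,v_i\rangle$ are real. Let $\epsilon\in S$ be the vector of their signs. Let $O$ be the complex orthogonal matrix with columns $v_i/\sqrt{\langle v_i,v_i\rangle}$, and let $B=\|O\|=\|O^{-1}\|\ge1$. Then
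\begin{equation}\label{eq:O}
M_s=OsO^{-1},\qquad \bar O=\sigma O\epsilon,\qquad O^{-1}\sigma O\,\epsilon=O^T\bar O.
\end{equation}
The matrix $O^T\bar O$ is Hermitian and positive definite, with norm $B^2$. In particular $\epsilon=I$ forces $\sigma=I$. Thus $x$ is real if and only if $\epsilon=I$.

Decompose $\Theta'=O^{-1}\Theta$ into components $\Theta_\alpha$ according to the characters of $S$. We have $\lambda_s=\langle s\Theta',\Theta'\rangle$, and $\overline{\Theta'}=\epsilon\Theta'$ by \eqref{eq:O}. Hence
\begin{equation}\label{eq:w}
\lambda_s=\sum_\alpha s^\alpha w_\alpha,\qquad w_\alpha=\langle\Theta_\alpha,\Theta_\alpha\rangle=\epsilon^\alpha\|\Theta_\alpha\|^2,\qquad w_0\ge\tfrac12.
\end{equation}
Define $\nu\ge0$ by $1+\nu=\lambda_\epsilon=\sum_\alpha|w_\alpha|=\|\Theta'\|^2$. It measures how far the flag is from being real, since Lemma~\ref{lem:theta}(a) gives
\begin{equation}\label{eq:B}
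\cosh\big(\tfrac2c\log B\big)\le1+\nu\le B^{2D}.
\end{equation}
With $\eta_s=\|s\Theta'-\Theta'\|$ we also have
\begin{equation}\label{eq:eta}
\eta_s^2=4\sum_{s^\alpha=-1}|w_\alpha|=2(1+\nu-\lambda_{\epsilon s}),\qquad |\lambda_s-\lambda_{\epsilon s}|\le\nu,\qquad \lambda_s\ge-\nu.
\end{equation}

\begin{lemma}\label{lem:signs}
If $x$ is not real, then some $y_i\le0$. If $x$ is real, then $F_1,\dots,F_k>0$.
\end{lemma}

\begin{proof}
Write $\lambda_s^t=\sum_\alpha s^\alpha w^{(t)}_\alpha$. Then $w_\alpha^{(t)}$ is the sum of the products $w_{\alpha_1}\cdots w_{\alpha_t}$ with $\alpha_1+\dots+\alpha_t=\alpha$, so $\epsilon^\alpha w_\alpha^{(t)}\ge0$. Let $\max\alpha$ be the position of the last nonzero entry of $\alpha$, with $\max0=0$. By orthogonality of characters,
\begin{equation}\label{eq:y}
y_i=\sum_{\max\alpha=i}w_\alpha^{(p)}\Big/\sum_{\max\alpha<i}w_\alpha^{(p)},
\end{equation}
and the denominator is $a_i/|S_{[i]}|>0$. If $x$ is not real, the first index with $\epsilon_i=-1$ therefore has $y_i\le0$.

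Let $x$ be real. Then $w$ is a probability vector, all $y_i\ge0$, and $0\le\lambda_s\le1$. In particular $w_0^{(t)}=2^{-N}\sum_s\lambda_s^t\ge2^{-N}$ for every $t$. Let $\cA$ be a linearly independent set, and put $w_\cA=\prod_{\alpha\in\cA}w_\alpha$. If $\beta$ is a sum of $t$ distinct elements of $\cA$, then $w_\beta^{(p)}\ge w_\cA\,w_0^{(p-t)}\ge2^{-N}w_\cA$. By Gaussian elimination, $\max\beta$ takes $|\cA|$ distinct nonzero values on the span of $\cA$. So \eqref{eq:y} shows that at least $|\cA|$ of the $y_i$ are at least $2^{-N}w_\cA$.

For $|\cA|=r$ this gives $e_r(y)\ge2^{-N^2}w_\cA^{2N}$. There are at most $2^{N^2}$ such sets, so $W\le2^{2N^2}e_r(y)$ and $\Psi\le e_r(y)/2$. It remains to show that all $y_i$ are positive, and for this it suffices that the support of $w$ spans $\F_2^N$. Suppose $s^\alpha=1$ on this support. Then $M_s\Theta=\Theta$, so $M_s\in G$ by Lemma~\ref{lem:theta}(b). Now $M_s(x,1)=\pm(x,1)$, and the last coordinate shows that $M_s$ fixes $x$. As $J(x)\ne0$, we get $s=I$.
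\end{proof}

The next lemma is the core of the argument. Sign changes that almost fix $\Theta'$ come from involutions in $G$ that commute with each other and with $\sigma$.

\begin{lemma}\label{lem:rigid}
Let $0<\vartheta\le R^{-2}$. Suppose that $t$ independent elements $s\in S$ satisfy $B^{D+4}\eta_s\le\vartheta$. Then $t\le k$. If $t=k$, then $\log(1+\nu)\le R^{9/2}\vartheta$.
\end{lemma}

\begin{proof}
Call these elements $s^{(1)},\dots,s^{(t)}$. Each satisfies $\|M_s\Theta-\Theta\|\le B^D\eta_s\le B^{-4}\vartheta$. Lemma~\ref{lem:theta}(b) gives $g_j\in G$ with
\[ \|g_j-M_{s^{(j)}}\|\le4cB^{-4}\vartheta,\qquad\text{hence}\qquad\|O^{-1}g_jO-s^{(j)}\|\le4cB^{-2}\vartheta. \]
Put $\beta=16Nc\vartheta$, and note that $\beta<1/d$. Let $g$ be a product of at most $2N$ of the $g_j$, repetitions allowed, and let $s$ be the corresponding product of the $s^{(j)}$. Then
\begin{equation}\label{eq:word}
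\|O^{-1}gO-s\|\le(1+4cB^{-2}\vartheta)^{2N}-1\le B^{-2}\beta.
\end{equation}
If $s=I$, this gives $\|g-I\|\le\beta$, so $g=I$ by Lemma~\ref{lem:gap}. If $g=I$, it gives $s=I$. Applying this to squares, commutators and products of distinct $g_j$, we see that the $g_j$ generate an elementary abelian group $E$ of order $2^t$. Thus $t\le k$.

Since $g_j$ is real and $\overline{M_s}=\sigma M_s\sigma$, we have $\|\sigma g_j\sigma-g_j\|\le8c\vartheta<4/d$. So $\sigma$ commutes with $E$. If $t=k$, it follows that $\sigma\in E$. Then \eqref{eq:O} and \eqref{eq:word} give $\|O^T\bar O-s\epsilon\|\le\beta<1$ for some $s\in S$. The diagonal of $O^T\bar O$ is positive, so $s\epsilon=I$ and $B^2\le1+\beta$. By \eqref{eq:B}, $\log(1+\nu)\le D\beta\le R^{9/2}\vartheta$.
\end{proof}

\begin{lemma}\label{lem:near}
If $\nu\le R^{-8}$, then $e_1(y),\dots,e_{N-k}(y)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:B}, $\log B\le c\sqrt{\nu/2}\le R^{-7/2}$, so $B^{D+4}\le2$. By Lemma~\ref{lem:rigid}, at most $k$ independent elements of $S$ have $\eta_s\le R^{-2}/2$. Elements whose first entries $-1$ are in different positions are independent. Hence there are at least $N-k$ indices $i$ such that every $s\in S_{[i]}$ with $s_i=-1$ has $\eta_s>R^{-2}/2$. For these $s$, \eqref{eq:eta} gives
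\[ -\nu\le\lambda_s\le1+2\nu-R^{-4}/8\le1-R^{-4}/10, \]
so $\lambda_s^p\le e^{-R/10}\le e^{-2N}$. For these $i$ we get $y_i\ge1-2^Ne^{-2N}\ge1/2$.

Now let $i$ be arbitrary. The function $s\mapsto\lambda_{\epsilon s}$ has the non-negative Fourier coefficients $|w_\alpha|$, so $\sum_{s\in S_{[i]}}s_i\lambda_{\epsilon s}^p\ge0$. Treating $|\lambda_s|\ge1/2$ and $|\lambda_s|<1/2$ separately, we find
\[ |\lambda_s^p-\lambda_{\epsilon s}^p|\le p\nu(|\lambda_s|+\nu)^{p-1}\le R^{-3}(3\lambda_s^p+2^{-N}). \]
Summing over $S_{[i]}$ and using $a_i\ge1$ gives $y_i\ge-4R^{-3}$.

Let $y^+$ and $y^-$ be the lists of the positive and of the remaining entries of $y$, and let $1\le t\le N-k$. Every set of $t-1$ entries misses an entry that is at least $1/2$. So $t\,e_t(y^+)\ge e_{t-1}(y^+)/2$, and by iteration $e_{t-j}(y^+)\le(2N)^je_t(y^+)$. Therefore
\[ e_t(y)=\sum_{j=0}^te_{t-j}(y^+)e_j(y^-)\ge e_t(y^+)\Big(1-\sum_{j\ge1}(8N^2R^{-3})^j\Big)>0.\qedhere \]
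\end{proof}

\begin{lemma}\label{lem:far}
If $\nu>R^{-8}$, then $F_k<0$.
\end{lemma}

\begin{proof}
Put $\omega=\log(1+\nu)\ge R^{-8}/2$ and $\zeta=2^{-N-2}B^{-2D-8}R^{-26}$. Suppose that the $\alpha$ with $|w_\alpha|\ge\zeta$ span a space of dimension at most $N-k$. Its annihilator contains $k$ independent elements $s$, and these satisfy $B^{D+4}\eta_s\le R^{-13}$ by \eqref{eq:eta}. Lemma~\ref{lem:rigid} then gives $\omega\le R^{-17/2}$, a contradiction.

So $r$ independent vectors $\alpha$ have $|w_\alpha|\ge\zeta$, and $W\ge\zeta^{2N^2}$. By \eqref{eq:B} we have $2\log B\le\sqrt R\,(1+\omega)$, whence $\log(1/\zeta)\le R^4(1+\omega)\le3R^{12}\omega$. Keeping only the term $\lambda_\epsilon^q=e^{q\omega}$ of the sum in $\Psi$, we obtain
\[ \log\Psi\ge R^{14}\omega-6N^2R^{12}\omega-4N^2\ge R^6/4-4N^2>N. \]
On the other hand $e_r(y)\le2^N$, because $|y_i|\le1$.
\end{proof}

\subsection{Br\"ocker's Theorem for all finite groups}

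\begin{theorem}\label{thm:generic}
Let $G\subseteq\mathrm O(n)$ be a finite group of $2$-rank $k\ge1$. Let $J$ be the Jacobian determinant of $n$ algebraically independent invariants of degree at most $d$. Then $f_1,\dots,f_k$ from \eqref{eq:f} are invariant polynomials of degree at most $(10(n+1)d)^{19}$, and
\[ \{x\in Z\mid f_1(x)>0,\dots,f_k(x)>0\}=\{x\in\R^n\mid J(x)\ne0\}. \]
In particular they generically describe the orbit space, with the least possible number of inequalities.
\end{theorem}

\begin{proof}
Let $U_i$ be the matrix with columns $u_1,\dots,u_i$, and put $E_i=U_i(U_i^TU_i)^{-1}U_i^T$ and $E_0=0$. Then $M_s=\sum_is_i(E_i-E_{i-1})$. Both $\Gamma_i$ and $\Gamma_iE_i$ are polynomial of degree at most $2id$. So $\Gamma$ and $\Gamma M_s$ are polynomial of degree at most $N(N+1)d\le R^2/2$, and $\Gamma^D$ and $\Gamma^D\lambda_s$ are polynomials of degree at most $DR^2/2$. Furthermore, $a_1\cdots a_NF_j$ is a polynomial in the $\lambda_s$ of degree at most $Np+q+2N^2<2q$. Hence $f_j$ is a polynomial divisible by $\Gamma$, of degree at most $qDR^2=R^{19}$. At points of $Z$ with $\Gamma\neq0$ it has the sign of $F_j$.

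The inclusion ``$\supseteq$'' now follows from Lemma~\ref{lem:signs}. Conversely, let all $f_j$ be positive at $x\in Z$. Then $\Gamma(x)\ne0$ and all $F_j$ are positive, so $e_{N-k+1}(y),\dots,e_N(y)>0$. Lemma~\ref{lem:far} gives $\nu\le R^{-8}$, and Lemma~\ref{lem:near} shows that the other $e_t(y)$ are positive too. The polynomial $\prod_i(T+y_i)$ thus has positive coefficients, so all $y_i$ are positive. By Lemma~\ref{lem:signs}, $x$ is real. Minimality is Proposition~\ref{prop:lower}(a).
\end{proof}

\begin{corollary}
The orbit space is also generically described by $k$ explicit invariants of degree at most $(10|G|(|G|+1))^{19}$.
\end{corollary}

\begin{proof}
Let $V'$ be the span of a free orbit in $\R^n$. It is a faithful representation of dimension at most $|G|$. By Noether's degree bound, Theorem~\ref{thm:generic} applies to $V'$ with $d=|G|$. Compose the resulting polynomials with the orthogonal projection $x\mapsto x'$ onto $V'$. They are positive on a dense subset of $\R^n$. If they are positive at a point with $\bar x=\sigma x$, then $x'$ is real and has trivial stabilizer. Since $\sigma x'=x'$, we get $\sigma=I$, so $x$ is real.
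\end{proof}

\begin{example}
For any permutation group $G\subseteq S_n$ we can take $h_i=e_i$, and the degrees are at most $(10n(n+1))^{19}$. Here $J$ is the Vandermonde determinant, up to sign. For $G=S_n$ we get $\lfloor n/2\rfloor$ polynomials in the coefficients of a real monic polynomial of degree $n$, which are all positive if and only if its roots are real and distinct. This answers the question on $S_n$ raised in \cite{MRS}.
\end{example}

\section{Describing orbit spaces exactly}\label{sec:exact}

We now construct $\ell$ inequalities that leave no exceptional set. The notation of Section~\ref{sec:generic} is no longer in force. Let $\cL_j$ consist of those $L\in\cL$ that end a strictly decreasing chain in $\cL$ of length at least $j$ starting at $\R^n$. These sets are $G$-stable. For a real subspace $L$ and $x\in\C^n$, let $x_L$ be the component of $x$ orthogonal to $L\otimes\C$. Put
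\[ q_L(x)=\langle x_L,x_L\rangle,\qquad \delta_j(x)=\min_{L\in\cL_j}\|x_L\|, \]
so that $0=\delta_0\le\delta_1\le\dots\le\delta_\ell<\delta_{\ell+1}=\infty$. The idea is to imitate $\delta_j^2$ by an invariant rational function. Our inequalities will say that these imitations increase with $j$, up to a constant factor.

Let $C=2|G|\ge4$, and let $A$ be the number of non-empty chains of subgroups of $G$. A maximal chain has at most $\log_2|G|$ steps, each given by adjoining one element. Hence $A\le2|G|^{1+\log_2|G|}$.

\subsection{Signed distances to fixed spaces}
For a non-empty set $I\subseteq\cL$, let $L_I$ be the intersection of its members.

\begin{lemma}\label{lem:geometry}
Let $x=a+\ii b\in Z$ with $a,b\in\R^n$, and let $0\le j\le\ell$.
\begin{itemize}
\item[(a)] $\|x_{L_I}\|\le C\max_{L\in I}\|x_L\|$ for every non-empty $I\subseteq\cL$.
\item[(b)] There is $x'\in Z$ with $\delta_j(x')=0$ and $\|x-x'\|\le C\delta_j(x)$.
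\item[(c)] If $b\ne0$ and $\delta_j(x)=0$, there is a $2$-subgroup $Q$ with $Qx=\{x,\bar x\}$ and $\Fix(Q)\in\cL_{j+1}$. The space $\Fix(Q)$ contains $a$ and is orthogonal to $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The space $L_I$ is the fixed space of the group $H$ generated by the $G_L$ with $L\in I$. An element of $G_L$ moves $x$ by at most $2\|x_L\|$, and each $h\in H$ is a product of fewer than $|G|$ such elements. Now use $x_{L_I}=|H|^{-1}\sum_{h\in H}(x-hx)$.

(b) Let $\sigma x=\bar x$, and let $L\in\cL_j$ be nearest to $x$. All spaces $\sigma^tL$ have the same distance from $x$. Let $x'$ be the projection of $x$ to their intersection. Then $\sigma x'=\overline{x'}$, and (a) gives the bound.

(c) Let $P$ be a $2$-subgroup that fixes $x$ and has $\Fix(P)\in\cL_j$. Let $Q\supseteq P$ be a Sylow $2$-subgroup of the stabilizer of the set $\{x,\bar x\}$. The stabilizer of $x$ has index two in that group, so $Qx=\{x,\bar x\}$. Thus $Q$ fixes $a$, and some element of $Q$ negates $b$. As $b\in\Fix(P)$, we have $\Fix(Q)\subsetneq\Fix(P)$.
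\end{proof}

Fix $1\le j\le\ell$. Below, $I$ runs over the non-empty subsets of $\cL_j$, and $\cM_j$ is the set of the spaces $L_I$. For $L\in\cM_j$ let
\[ \mu(L)=\sum_{I:\,L_I=L}(-1)^{|I|-1}, \]
and let $m(L)\in\{1,2\}$ have the parity of $\mu(L)$. Define
\[ \rho_j=\prod_{L\in\cM_j}q_L^{\mu(L)},\qquad \phi_j(x)=\bigotimes_{L\in\cM_j}x_L^{\otimes m(L)},\qquad p_j=\langle\phi_j,\phi_j\rangle=\prod_{L\in\cM_j}q_L^{m(L)}. \]
The functions $\rho_j$ and $p_j$ are invariant. The map $\phi_j$ is equivariant for the orthogonal action of $G$ on the tensor product that also permutes the factors. For $x\in Z$ with $\delta_j(x)>0$ we put
\[ u_j(x)=\frac{p_j(x)}{\|\phi_j(x)\|^2}=\prod_{L\in\cM_j}\Big(\frac{q_L(x)}{\|x_L\|^2}\Big)^{m(L)}\in[-1,1]. \]
Every factor of this product has modulus at most $1$.

Consider any product of the $q_L$, $L\in\cM_j$, whose exponents are positive, constant on $G$-orbits and of the parity of $\mu(L)$. It has the same zeros as $p_j$ and differs from $p_j$ by the square of a real invariant rational function. So \emph{it has the sign of $p_j$ on $Z$}. This applies in particular to $\prod_Iq_{L_I}$.

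\begin{lemma}\label{lem:size}
We have $|\cM_j|\le A$ and $\sum_L|\mu(L)|\le A$. With $K=C^{2A}$, every $x\in Z$ with $\delta_j(x)>0$ satisfies
\[ K^{-1}\delta_j(x)^2\le\prod_{L\in\cM_j}\|x_L\|^{2\mu(L)}\le K\delta_j(x)^2. \]
\end{lemma}

\begin{proof}
For $L\in\cM_j$ we have $\sum_{L'\supseteq L}\mu(L')=1$. By induction, $|\mu(L)|$ is at most the number of chains in $\cM_j$ with smallest member $L$. Since $L\mapsto G_L$ is injective and reverses inclusions, the first two bounds follow.

Let $\xi(L)$ be the least $t\ge\delta_j(x)$ such that $L$ contains the intersection of all $L'\in\cL_j$ with $\|x_{L'}\|\le t$. For $L=L_I$, every $L'\in I$ has $\|x_{L'}\|\le\|x_L\|$. Together with Lemma~\ref{lem:geometry}(a) this gives $\xi(L)\le\|x_L\|\le C\xi(L)$. Moreover $\xi(L_I)=\max_{L\in I}\xi(L)$. By inclusion--exclusion,
\[ \prod_{L\in\cM_j}\xi(L)^{\mu(L)}=\prod_I\big(\max_{L\in I}\xi(L)\big)^{(-1)^{|I|-1}}=\min_{L\in\cL_j}\xi(L)=\delta_j(x).\qedhere \]
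\end{proof}

To find the sign of $p_j$ we pair complex conjugate factors, as is done for $k=1$ in \cite{MRS}.

\begin{lemma}\label{lem:parity}
Let $x=a+\ii b\in Z$ with $b\neq0$.
\begin{itemize}
\item[(a)] Let $Q$ be a $2$-subgroup with $Qx=\{x,\bar x\}$. For $Q$-stable $I$ we have $q_{L_I}(x)=\|a_{L_I}\|^2-\|b_{L_I}\|^2$. If the product of these numbers is not positive, then $p_j(x)\le0$.
\item[(b)] If $\delta_{j-1}(x)=0$ and $\delta_{j+1}(a)>\|b\|$, then $p_j(x)\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $g\in Q$ we have $q_{gL}(x)=q_L(g^{-1}x)$. This is $q_L(x)$ for one half of the elements $g$ and $\overline{q_L(x)}$ for the other half. So $q_{L_I}(x)$ is real for stable $I$, which gives the formula. Every other $Q$-orbit of sets $I$ has even length $2t$ and contributes $|q_{L_I}(x)|^{2t}$ to $\prod_Iq_{L_I}(x)$.

(b) Take $Q$ from Lemma~\ref{lem:geometry}(c), so that $F=\Fix(Q)\in\cL_j$. The stable set $\{F\}$ contributes $-\|b\|^2<0$. The other stable sets come in pairs $I$, $I\cup\{F\}$ with $F\notin I$. If $L_I\subseteq F$, the two factors of the pair are equal.

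Suppose $L_I\not\subseteq F$. The group $Q$ normalizes $G_{L_I}$. Since the number of Sylow $2$-subgroups of $G_{L_I}$ is odd, $Q$ normalizes one of them, say $P$. It contains a conjugate of a $2$-group whose fixed space belongs to $I$, so $\Fix(P)\in\cL_j$. As $L_I\subseteq\Fix(P)$, the space $\Fix(PQ)=\Fix(P)\cap F$ is strictly smaller than $\Fix(P)$. It therefore belongs to $\cL_{j+1}$, and it contains $L_I\cap F$. The projection of $a$ to $L_I$ is fixed by $Q$, so it lies in $L_I\cap F$. Hence
\[\|a_{L_I}\|=\|a_{L_I\cap F}\|\ge\delta_{j+1}(a)>\|b\|,\]
and both factors of the pair are positive. Now apply (a).
\end{proof}

A non-real point $x=a+\ii b\in Z$ has $\delta_1(a)=0$ by Lemma~\ref{lem:geometry}(c). So there is a unique $j\in\{1,\dots,\ell\}$ with
\[ \delta_j(a)\le2\|b\|<\delta_{j+1}(a). \]
We call it the \emph{type} of $x$.

\begin{proposition}\label{prop:type}
If $x$ has type $j$, then $\delta_j(x)>0$ and
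\[ u_j(x)\le8AC\,\frac{\delta_{j-1}(x)}{\delta_j(x)},\qquad u_j(x)\le1-\frac1{8C^4}. \]
\end{proposition}

\begin{proof}
By scaling we may assume $\|b\|=1$. Then $\delta_j(x)\le3$. Any $x'=a'+\ii b'\in Z$ with $\|x-x'\|\le1/2$ satisfies $0<\|b'\|\le3/2<\delta_{j+1}(a')$. By Lemma~\ref{lem:geometry}(c), such a point has $\delta_j(x')>0$. Lemma~\ref{lem:geometry}(b) therefore gives $\delta_j(x)>1/(2C)$.

The first bound is trivial if $C\delta_{j-1}(x)>1/2$. Otherwise choose $x'\in Z$ with $\delta_{j-1}(x')=0$ and $\|x-x'\|\le C\delta_{j-1}(x)\le1/2$. Then $u_j(x')\le0$ by Lemma~\ref{lem:parity}(b). For nonzero vectors $z,z'$ we have
\[ \Big|\frac{\langle z,z\rangle}{\|z\|^2}-\frac{\langle z',z'\rangle}{\|z'\|^2}\Big|\le4\,\frac{\|z-z'\|}{\|z\|}. \]
Applying this to the at most $2A$ factors of $u_j$ proves the first bound.

For the second bound, put $\gamma=1/(8C^4)$ and suppose $u_j(x)>1-\gamma$. Choose $\sigma$ of $2$-power order with $\sigma x=\bar x$. Then $\sigma a=a$ and $\sigma b=-b$, so $a\perp b$. The set $I_0=\{L\in\cL_j\mid\|a_L\|\le2\}$ is non-empty and $\sigma$-stable, and $\|a_{L_{I_0}}\|\le2C$. Let $x''=a''+\ii b''$ be the projection of $x$ to $L_{I_0}\otimes\C$. It lies in $Z$ and has $\delta_j(x'')=0$. If $b''=0$, put $L^*=L_{I_0}$. Otherwise apply Lemma~\ref{lem:geometry}(c) to $x''$ and put $L^*=L_{I_0}\cap\Fix(Q)$; here $\|a_{\Fix(Q)}\|\le\|a-a''\|\le2C$. In both cases $L^*\in\cM_j$ and $b\perp L^*$, and Lemma~\ref{lem:geometry}(a) gives $t:=\|a_{L^*}\|^2\le4C^4$. Since $\langle a_{L^*},b\rangle=\langle a,b\rangle=0$, we get
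\[ 1-\gamma<u_j(x)\le\frac{|q_{L^*}(x)|}{\|x_{L^*}\|^2}=\frac{|t-1|}{t+1}. \]
This is impossible for $\gamma\le t\le4C^4$, so $t<\gamma$.

Now let $I$ be $\sigma$-stable. If $I\not\subseteq I_0$, then $\|a_{L_I}\|>2$ and $q_{L_I}(x)>0$. If $I\subseteq I_0$, then $L^*\subseteq L_I$ and
\[ q_{L_I}(x)=2\|a_{L_I}\|^2-\|x_{L_I}\|^2<2\gamma-\frac1{4C^2}<0. \]
The number of non-empty $\sigma$-stable subsets of $I_0$ is odd. Lemma~\ref{lem:parity}(a), applied to the group generated by $\sigma$, gives $u_j(x)\le0$. This is a contradiction.
\end{proof}

\subsection{The least number of inequalities}
The function $u_j$ is not rational, so we need a rational substitute for its powers. We obtain one from the Fej\'er kernel, as is customary for lower bounds on power sums \cite[Chapter 5]{Mo}. Put $\theta=64AC^5$ and $M=2C\theta$, and define
\[ T_j^\pm=p_j^{2M}\rho_j^{\pm1},\qquad \Delta_j=\frac1{\theta|G|}\sum_{r=0}^{M}\sum_{g\in G}\langle\phi_j(X),\phi_j(gX)\rangle^{2r}\,p_j^{2M-2r}. \]
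These are invariant polynomials, because $2M>A$. On $Z$, both $T_j^+$ and $T_j^-$ have the sign of $p_j$.

\begin{lemma}\label{lem:damping}
Let $x\in Z$ and $\delta_j(x)>0$. Then $\Delta_j(x)>0$, and $t_j^\pm=T_j^\pm/\Delta_j$ satisfies
\[ |t_j^\pm(x)|\le K\,\delta_j(x)^{\pm2}\,|u_j(x)|^{\theta+2}. \]
If $x$ is real, then also $t_j^\pm(x)\ge\delta_j(x)^{\pm2}/(3CK)$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_j(x)\neq0$ and $u=u_j(x)$. Put
\[ z_g=\frac{\langle\phi,g\phi\rangle^2}{\|\phi\|^4},\qquad \nu_r=\frac1{|G|}\sum_gz_g^r,\qquad \psi_r=\frac1{|G|}\sum_g(g\phi)^{\otimes2r}. \]
If $\sigma x=\bar x$, then $\sigma\phi=\bar\phi$. Hence $z_\sigma=1$ and $\psi_r$ is real. Since $|z_g|\le1$ and $\nu_r\|\phi\|^{4r}=\langle\psi_r,\psi_r\rangle$, we have $0\le\nu_r\le1$. Moreover,
\[ \Delta_j(x)=\frac{\|\phi\|^{4M}}{\theta}\sum_{r=0}^M\nu_r\,u^{2M-2r}. \]
Choose a linear form that vanishes at no point $g\phi$. As $|G|$ divides $2M$, a power of the product of its $G$-translates is an invariant form of degree $2M$ that does not vanish at $\phi$. The value of such a form at $\phi$ is a linear function of $\psi_M$. So $\psi_M\ne0$, $\nu_M>0$ and $\Delta_j(x)>0$.

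The real part of $\frac12+\sum_{r=1}^M(1-\frac r{M+1})z^r$ is non-negative for $|z|\le1$, and it equals $(M+1)/2$ at $z=1$. Averaging over the $z_g$ gives $\sum_{r=0}^M\nu_r\ge(M+1)/C\ge2\theta$. Hence $\sum_{r=\theta}^M\nu_r\ge\theta$.

If $u=0$, then $t_j^\pm(x)=0$. Otherwise we have just shown that
\[ \frac{\Delta_j(x)}{p_j(x)^{2M}}=\frac1\theta\sum_{r=0}^M\nu_ru^{-2r}\ge u^{-2\theta}. \]
Each quotient $|q_L(x)|/\|x_L\|^2$ lies between $|u|$ and $1$, so $|\rho_j(x)|^{\pm1}\le K\delta_j(x)^{\pm2}|u|^{-A}$ by Lemma~\ref{lem:size}. Since $2\theta-A\ge\theta+2$, the upper bound follows. For real $x$ we have $u=1$, the displayed quotient is at most $(M+1)/\theta\le3C$, and $\rho_j(x)^{\pm1}\ge\delta_j(x)^{\pm2}/K$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $G\subseteq\mathrm O(n)$ be finite. The least number of inequalities that describe the orbit space is $\ell$, the maximal length of a chain of fixed spaces of $2$-subgroups of $G$. More precisely, if $\ell\ge1$ and $\varepsilon=(3CK)^{-2}$, the orbit space is described by
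\[ g_j=T_j^-T_{j+1}^+-\varepsilon\Delta_j\Delta_{j+1}\quad(1\le j<\ell),\qquad g_\ell=T_\ell^-+T_\ell^+-\varepsilon\Delta_\ell. \]
These invariants have degree at most $2^{12}A^2C^6=|G|^{O(\log|G|)}$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}(b). Since $\deg p_j\le4A$, the polynomials $T_j^\pm$ and $\Delta_j$ have degree at most $8AM+2A$. This gives the degree bound.

Let $x$ be real with $\delta_1(x)>0$. By Lemma~\ref{lem:damping}, at $x$ we have
\[ t_j^-t_{j+1}^+\ge\varepsilon\,\frac{\delta_{j+1}^2}{\delta_j^2}\ge\varepsilon,\qquad t_\ell^-+t_\ell^+\ge\frac{\delta_\ell^{-2}+\delta_\ell^2}{3CK}\ge\varepsilon. \]
So all $g_j$ are non-negative on a dense subset of $\R^n$, and hence on $\R^n$.

Conversely, suppose that $g_1,\dots,g_\ell$ are non-negative at a non-real point $x\in Z$, and let $j$ be its type. All functions below are evaluated at $x$. For $i\ge j$ we have $\delta_i>0$ by Proposition~\ref{prop:type}, and therefore $\Delta_i>0$. Now $g_\ell\ge0$ gives $p_\ell>0$, and $g_{\ell-1},\dots,g_j\ge0$ successively give $p_{\ell-1},\dots,p_j>0$. Thus $u_j>0$. The first bound of Proposition~\ref{prop:type} then shows that $\delta_{j-1}>0$. In particular $j\ge2$ and $\Delta_{j-1}>0$. From $g_{j-1}\ge0$, Lemma~\ref{lem:damping} and both bounds of Proposition~\ref{prop:type} we obtain
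\[ \frac1{(3CK)^2}\le t_{j-1}^-t_j^+\le K^2\Big(\frac{\delta_ju_j}{\delta_{j-1}}\Big)^2u_j^\theta\le K^2(8AC)^2e^{-8AC}. \]
This means $e^{4AC}\le24AC^2\cdot C^{4A}$. But $C^{4A}\le e^{2AC}$, and $24AC^2<e^{2AC}$ because $AC\ge4$. This contradiction completes the proof.
\end{proof}

In particular, Br\"ocker's number $k$ suffices for an exact description if and only if $\ell=k$. Note that $\ell\le n$, and that $2^\ell$ divides $|G|$, since the Sylow subgroups in the proof of Proposition~\ref{prop:lower}(b) can be chosen nested along a whole chain. Unlike $k$, the number $\ell$ depends on the representation.

\begin{example}
\begin{enumerate}
\item In the regular representation, $\Fix(P)$ has dimension $|G|/|P|$. So $\ell$ is the exponent of $2$ in $|G|$. For cyclic groups this agrees with the count in \cite{MRS}.
\item Let $S_n$ permute the coordinates. The spaces in $\cL$ correspond to the partitions of $\{1,\dots,n\}$ into blocks whose sizes are powers of two, and the dimension is the number of blocks. Such a partition has at least $s_2(n)$ blocks. Starting from singletons and repeatedly merging two blocks of equal size, we reach this number. So $\ell=n-s_2(n)$. This is the least number of non-strict inequalities in the coefficients that characterize the real-rooted monic polynomials of degree $n$. For $n=2,\dots,8$ it equals $1,1,3,3,4,4,7$.
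\end{enumerate}
\end{example}

\section{Conclusion and open questions}
For every finite linear group, the least numbers of inequalities in a generic and in an exact description are now known and attained by explicit formulas. We have not determined the optimal degrees, and ours are too large for practical computation. Some growth is unavoidable. For the dihedral group of order $2d$ acting on $\R^2$, every invariant of degree less than $d$ is a polynomial in $X_1^2+X_2^2$, so any description, generic or exact, needs degree at least $d$. We made no attempt to optimize the exponent $19$ in Theorem~\ref{thm:generic}. It would be interesting to know the true order of growth for $S_n$.

The degree bound in Theorem~\ref{thm:exact} is only quasi-polynomial in $|G|$. We do not know whether $\ell$ inequalities of polynomial degree always exist.

Finally, the theorem of Procesi and Schwarz holds for compact Lie groups. One may ask whether, in that setting too, the least number of inequalities in an exact description is the length of a suitable chain of fixed spaces.

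\end{document}
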